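# A short proof that q-W algebras quantize Sevostyanov's slices

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Sevostyanov [S1] attached a q-W algebra to each element $s$ of a Weyl group. His main result (Theorems 6.1 and 12.3 of the arXiv version) has three parts.

* A certain nilpotent subalgebra of the quantum group has a Whittaker character.
* The corresponding Poisson reduction of the dual group $G^*$ is smooth and finitely covers a subset of a slice $\Sigma\subset G$ of the same dimension.
* The q-W algebra deforms the algebra of functions on this reduction. For this part, certain roots $\gamma_i$ are assumed to be simple.

**Known proofs.** In [S1] the character comes from a normal ordering built by elementary transpositions and a type-by-type appendix. This construction is refined in [S3]. The geometry rests on a commutator calculation and on the cross-section theorem of [S0]. That theorem has variants and generalizations in [HL, Ma, D1]; the shortest proof I know is by Nie, Tan and Yu [NTY].

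That every classical invariant lifts to the q-W algebra is asserted without argument in [S1, §11]. The quantum structure theory came later, for variants of the algebra. It consists of a Skryabin equivalence at generic parameter [S2] and the quantum Zhelobenko operators of the monograph [S4].

**What is new.** We prove all three parts, including the lifting, with no simplicity assumption. There are three simplifications.

1. Every regular function on $\Sigma$ extends to a function on all of $G$ that is invariant under the unipotent radical of a parabolic subgroup (Proposition 4). Such functions quantize by complete reducibility alone, so no cohomology or projection operators are needed. I have not found this extension theorem in the literature.
2. One reduced word for an involution replaces both the type-by-type appendix and the commutator calculation (§3).
3. The character property follows from a Jacobi identity (§4).

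We use no lemma from [S0]–[S4], and we include the short proof of the cross-section theorem. Besides textbook Lie theory, we use Carter's decomposition, which is part of the statement, and the standard facts (F1)–(F3) below. We do not reprove the Skryabin equivalence or the explicit formulas of [S4]. One convention of [S1] has to be corrected for its group action to be defined; see §2.3.

## 2. Setting and statement

### 2.1. Roots and subgroups

Let $G$ be a simply connected complex simple group with maximal torus $H$ and Weyl group $W$. Its roots $\Phi$ span a Euclidean space $V$, and we identify $V_{\mathbb C}$ with $\operatorname{Lie}H$.

Fix $s\in W$, and put $V_0=V^s$, $V'=V_0^\perp$ and $r=\dim V'$. By Carter [C], $s=s_1s_2$, where $s_j^2=1$ and $V'$ is the direct sum of the $(-1)$-eigenspaces of $s_1$ and $s_2$. Call their dimensions $r_1$ and $r_2$.

Write $V'=V_1\oplus\dots\oplus V_m$ as an orthogonal sum of lines and planes irreducible under $\langle s_1,s_2\rangle$. Then $s$ is $-1$ on the lines and a rotation through an angle in $(0,\pi)$ on the planes. Choose generic $\eta_i\in V_i$ for $0\le i\le m$.

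The *level* of a root $\alpha$ is the largest $i$ with $\alpha\not\perp V_i$. Call $\alpha$ positive if $(\eta_i,\alpha)>0$ for that $i$. This defines $\Phi_+$. Put $\Phi_w=\{\alpha>0:w\alpha<0\}$. Let $O$ be the set of positive roots of level $0$; they are fixed by $s_1$ and $s_2$.

A *normal ordering* of $\Phi_+$ is the order in which a minimal gallery from the positive chamber to its opposite crosses the root hyperplanes. Call it *admissible* if the following hold.

* The sets $\Phi_{s_1}$ and $\Phi_{s_2}$ are disjoint. The ordering begins with $\Phi_{s_1}$ and ends with $\Phi_{s_2}$ followed by $O$.
* Cut it into segments $A<\Psi<B<O$ with $|A|=\frac12(\ell(s_1)-r_1)$ and $|B|=\frac12(\ell(s_2)-r_2)$. Then $\Psi$ contains *marked* roots $\gamma_1<\dots<\gamma_r$. The first $r_1$ are mutually orthogonal and their reflections have product $s_1$. The last $r_2$ have the same properties for $s_2$.

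The orderings of [S1, Proposition 5.1] are admissible, with $\Psi=\Delta_{\mathfrak m_+}$. The $\gamma_i$ form a basis of $V'$. Disjointness says that $s=s_1s_2$ is reduced, so
$$\ell(s)=2|A|+2|B|+r,\qquad A\subset\Phi_{s_1}\subset\Phi_{s^{-1}},\qquad B\subset\Phi_{s_2}\subset\Phi_s. \tag{1}$$

Arrange all roots on a circle as $A,\Psi,B,O,-A,-\Psi,-B,-O$. Each half-circle is a normally ordered positive system. So each arc $J$ of at most half the circle defines a unipotent group $U_J$, the product of its root subgroups in any order. Put
$$M=U_\Psi,\quad N=U_{A,\Psi,B},\quad N_s=U_{\Phi_s},\quad Z_\pm=U_{\pm O},\quad H_0=\exp V_{0,\mathbb C},$$
$$Z=\langle H_0,Z_+,Z_-\rangle,\qquad L=HZ,\qquad P=LN .$$
Then $P$ is parabolic, with Levi factor $L$. (The group $Z$ of [S1, §12] has ours as its identity component.)

### 2.2. The quantum group

Let $C$ be the skew operator equal to $\frac{1+s}{1-s}$ on $V'$ and to $0$ on $V_0$. Let $\Pi$ be the weight lattice, and put
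$$c(x,y)=((1+C)x,y),\qquad \Lambda=(1+C)\Pi+(1-C)\Pi .$$
Choose a positive integer $d$ with $d(\Pi,\Pi),\,d(C\Pi,\Pi)\subset\mathbb Z$, and put $q=v^{2d}$. Let $\Bbbk$ be a localization of $\mathbb C[v^{\pm1}]$ in which $v-1$ is not invertible, for example the ring $\mathcal A'$ of [S1].

Let $\mathbf U$ be the quantum group over $\mathbb C(v)$, with Cartan elements $K_\nu$ for all $\nu$ such that $2d(\nu,\Pi)\subset\mathbb Z$. We use the conventions of [CP, S1]. In particular, the braid automorphisms satisfy $T_iE_i=-F_iK_{\alpha_i}$ and $T_iF_i=-K_{-\alpha_i}E_i$. A normal ordering gives root vectors $E_\beta,F_\beta$. A bar denotes multiplication by $1-q_\beta^{-2}$.

**(F1)** ([LS], [DP, §§9, 12].) The ordered monomials $\bar F^aK_\nu\bar E^b$ are a basis of a $\Bbbk$-algebra. It is independent of the ordering, stable under the braid group, and commutative modulo $v-1$. For $\alpha<\beta$, the element $E_\alpha E_\beta-q^{(\alpha,\beta)}E_\beta E_\alpha$ is a combination of ordered monomials in the root vectors strictly between $\alpha$ and $\beta$. The $F_\beta$ satisfy relations of the same shape.

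Grade this algebra modulo $\Lambda$ by $\deg K_\nu=\nu$ and $\deg E_\beta=\deg F_\beta=-C\beta/2$. The degree zero part $\mathcal U$ is the algebra $\mathbb C_{\mathcal A'}[G^*]$ of [S1]. It has the basis $f^aK_\nu e^b$ with $\nu\in\Lambda$, where
$$e_\beta=\bar E_\beta K_{C\beta/2},\qquad f_\beta=K_{C\beta/2}\bar F_\beta ,$$
and $e^b$ is a monomial in increasing order. For $\alpha<\beta$,
$$e_\alpha e_\beta-q^{c(\alpha,\beta)}e_\beta e_\alpha=p_{\alpha\beta}, \tag{2}$$
where $p_{\alpha\beta}$ has weight $\alpha+\beta$ and involves only roots strictly between. So the $e_\beta$ of any segment generate an algebra with an ordered monomial basis and with defining relations (2). Let $\mathcal M$ be the algebra of the segment $\Psi$.

Let $H^*$ be the torus of pairs $(h_+,h_-)$ with $h_\pm=\exp\frac12(C\pm1)x$, $x\in V_{\mathbb C}$. The dual group $G^*$ consists of the pairs $(g_+,g_-)=(h_+n_+,h_-n_-)$, with $n_\pm$ in the positive and negative maximal unipotent subgroups.

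Let $\Delta$ be the standard coproduct conjugated by the operator that acts as $q^{(C\mu,\lambda)/2}$ in weight $(\mu,\lambda)$. Let $S$ be its antipode.

**(F2)** (The product formula [KR], twisted, and its classical limit [FRT].) The $R$-matrix is
$$R=\mathcal E\prod_\beta\exp_{q_\beta}\bigl(e_\beta\otimes K_{C\beta/2}F_\beta\bigr).$$
The product is in increasing order, and $\mathcal E$ acts as $K_{(1+C)\lambda}\otimes1$ when the second factor has weight $\lambda$. We have $R\Delta=\Delta^{op}R$ and $(\Delta\otimes1)R=R_{13}R_{23}$.

Evaluate the second factor on the standard $\Bbbk$-lattice of a simple finite-dimensional module. Then $R$ and $R_{21}^{-1}$ become invertible matrices over $\mathcal U$, which specialize at $v=1$ to $g_-$ and $g_+$. This identifies $\mathcal U/(v-1)$ with $\mathbb C[G^*]$, with
$$K_\nu=e^{-(\nu,x)/2},\qquad n_-=\prod_\beta x_{-\beta}(e_\beta),$$
where $x_{-\beta}$ parametrizes the root subgroup. The commutator divided by $v-1$ specializes to the Poisson–Lie bracket, up to a constant.

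**(F3)** ([STS, LW].) The map $g=g_-g_+^{-1}:G^*\to G$ is étale. The dressing action is the local lift of conjugation along $g$. Up to a constant, the dressing field of $\xi\in\operatorname{Lie}G$ is the image under the Poisson tensor of the right-invariant form $(\xi,\;dg_-\,g_-^{-1}-dg_+\,g_+^{-1})$.

Fix $k_1,\dots,k_r\in\Bbbk$ and put $t_i=k_i(1)$. Set $\chi(e_{\gamma_i})=k_i$, and $\chi(e_\beta)=0$ for unmarked $\beta\in\Psi$. Define
$$X=\{e_{\gamma_i}=t_i,\ \ e_\beta=0\text{ for unmarked }\beta\in\Psi\}\subset G^* .$$
This is the variety $\mu_{M_+}^{-1}(u)$ of [S1].

### 2.3. Putting $\Psi$ last

Let $\Phi'_+$ be the half-circle $(-B,-O,A,\Psi)$, and choose $w$ with $w\Phi'_+=\Phi_+$. The reduced word of the ordering $w\Phi'_+$ is a word for $w$ followed by the old word for $(A,\Psi)$. Hence $T_wE_\beta=E_{w\beta}$ for $\beta\in\Psi$. Also $T_w$ carries the grading attached to $s$ to the one attached to $wsw^{-1}$, as one checks on generators for each $T_i$.

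After relabelling roots by $w^{-1}$, the map $T_w$ therefore identifies $(\mathcal U,\mathcal M,\chi)$ with the same triple built on $\Phi'_+$. This changes neither the q-W algebra, nor the variety $X$, nor its Poisson reduction.

**From now on $\mathcal U$, $G^*$ and $g$ are built on $\Phi'_+$.** The word "positive" for roots still refers to $\Phi_+$. Sevostyanov's later work also uses a rotated positive system.

This step is a necessary correction. The proof of [S1, Proposition 11.2] takes the $\Psi$-part of $g_-$ to be its last factor, and without this the dressing action of $M$ need not preserve $X$.

For example, take $G=Sp_4$, $s=s_2=-1$, and the unrotated ordering $2\varepsilon_2,\ \varepsilon_1+\varepsilon_2,\ 2\varepsilon_1,\ \varepsilon_1-\varepsilon_2$. Each element of $g(X)$ then maps the standard Lagrangian to the graph of an invertible diagonal matrix. Conjugation by $M$ adds an arbitrary symmetric matrix to that diagonal matrix.

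### 2.4. The theorem

Suppose all $t_i\ne0$. Let $\dot s_{\gamma_i}$ be the representative of $s_{\gamma_i}$ lying in $U_{\gamma_i}x_{-\gamma_i}(t_i)U_{\gamma_i}$. Put
$$u=u_1u_2=\prod_i x_{-\gamma_i}(t_i),\qquad \dot s=\dot s_1\dot s_2=\prod_i\dot s_{\gamma_i},$$
where $u_1$ and $\dot s_1$ collect the first $r_1$ factors. Put
$$\Sigma=\dot sZN_s,\qquad \Omega=N\dot sZN .$$

The homomorphism $\delta(h_+,h_-)=\dot s^{-1}h_-\dot s\,h_+^{-1}$ equals $\exp(-x_0)$, where $x_0$ is the $V_0$-component of $x$. So it maps $H^*$ onto $H_0$, with kernel of dimension $r$. Let $\widetilde H_0=H^*/(\ker\delta)^\circ$. Then
$$\widetilde\Sigma=Z_+\times\widetilde H_0\times Z_-\times N_s$$
is a smooth affine variety. It is a finite étale cover of the open subset $\Sigma^\circ=\dot sZ_+H_0Z_-N_s$ of $\Sigma$.

**Theorem.** *Admissible orderings exist for every $s$ and every Carter decomposition. For each admissible ordering the following hold.*

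**(a)** *$\chi$ extends to a character of $\mathcal M$.*

**(b)** *Suppose all $t_i\ne0$. The local dressing action of $M$ preserves $X$ and is free. Its orbit space is $\widetilde\Sigma$. The set $g(X)$ lies in the closed subvariety $\Omega$, and its image in the set of $M$-conjugacy classes of $G$ is identified with $\Sigma^\circ$.*

**(c)** *Suppose all $t_i\ne0$. The q-W algebra $W_q=\operatorname{End}_{\mathcal U}(\mathcal U\otimes_{\mathcal M}\Bbbk_\chi)^{op}$ is free over $\Bbbk$, and*
$$W_q/(v-1)W_q=\mathbb C[X]^{\mathcal M}=\mathbb C[X]^M=\mathbb C[\widetilde\Sigma].$$
*Here $\mathbb C[X]^{\mathcal M}$ is the reduced Poisson algebra, consisting of the functions killed by the Hamiltonian fields of the $e_\beta$, $\beta\in\Psi$. The first equality is one of Poisson algebras.*

## 3. Words for involutions

The *root* of the $k$-th letter of a reduced word $\sigma_1\sigma_2\cdots$ is $\sigma_1\cdots\sigma_{k-1}\alpha_k$, where $\alpha_k$ is the simple root of $\sigma_k$. The induction in the next proof is that of Richardson and Springer [RS].

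**Lemma 1.** *Admissible orderings exist.*

*Proof.* In each plane $V_i$ with $i\ge 1$, choose $\eta_i$ in an acute sector between the mirrors of $s_1$ and $s_2$. Then $\eta_i$ is a nonnegative combination of $s_1\eta_i$ and $s_2\eta_i$. The same holds on the other summands, where some $s_j$ is trivial. Hence $\Phi_{s_1}\cap\Phi_{s_2}=\emptyset$.

We claim that every involution $\sigma$ has a reduced word of length $2t+n$ with $n$ marked letters, none among the first $t$, such that the marked roots are orthogonal and their reflections have product $\sigma$. Induct on length, and choose a simple root $\alpha$ with $\sigma\alpha<0$.

* If $\sigma\alpha=-\alpha$, then $\sigma s_\alpha$ is a shorter involution fixing $\alpha$. Append a marked $s_\alpha$ to its word.
* Otherwise $\ell(s_\alpha\sigma s_\alpha)=\ell(\sigma)-2$. Put an unmarked $s_\alpha$ at each end of the word for $s_\alpha\sigma s_\alpha$.

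Let $\mathcal C$ be the positive chamber, and let $\mathcal C'$ be the chamber with positive roots $O\cup-(\Phi_+\setminus O)$. The positive roots separating $\mathcal C$ from $s_1\mathcal C$, $s_2\mathcal C'$, $\mathcal C'$ and $-\mathcal C$ form the nested sets
$$\Phi_{s_1}\subset\Phi_+\setminus(\Phi_{s_2}\cup O)\subset\Phi_+\setminus O\subset\Phi_+ .$$
So minimal galleries joining these chambers in turn concatenate to a minimal gallery. Use the word for $s_1$ from $\mathcal C$ to $s_1\mathcal C$. Use the word for $s_2$ relative to $\mathcal C'$, read backwards, from $s_2\mathcal C'$ to $\mathcal C'$. ∎

Now fix any admissible ordering.

**Lemma 2.**

(i) *$U_{-A}\,u\,U_{-B}\subset U_{\Psi,B,O}\;\dot s\;U_{-O,A,\Psi}$.*

(ii) *Let $\alpha<\beta$ lie in $\Psi$, and let $\gamma_a,\dots,\gamma_b$ be the marked roots strictly between them. Then $\alpha\ne-s_{\gamma_a}\cdots s_{\gamma_b}\beta$.*

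*Proof.* The ordering of $\Phi_{s_1}$ gives a reduced word $s_1=\sigma_1\cdots\sigma_n$ with roots $\beta_k$. Here $n=2t+r_1$ and $t=|A|$. Let $y_k$ be the product of the unmarked letters among the first $k$. Let $\theta_k$ be the product of the $s_{\gamma_i}$ with $\gamma_i\le\beta_k$. Then $y_k=\theta_k\sigma_1\cdots\sigma_k$, so
$$y_n=1,\qquad y_{k-1}\alpha_k=\theta_{k-1}\beta_k .$$
If $\beta_k$ is marked, orthogonality gives $y_{k-1}\alpha_k=\beta_k$.

Reading the circle of roots backwards exchanges $s_1,A,O,u_1$ with $s_2,B,-O,u_2^{-1}$. So statements about $s_1$ have mirror images for $s_2$.

(i) We factor $u_1$ along the word, as in [MR]. Choose representatives $\dot\sigma_k$ of the unmarked letters, with products $\dot y_k$, and put $g_k=\dot\sigma_k$ for these letters. For $\beta_k=\gamma_i$ put
$$g_k=\dot y_{k-1}^{-1}x_{-\gamma_i}(t_i)\dot y_{k-1},\qquad \dot\sigma_k=\dot y_{k-1}^{-1}\dot s_{\gamma_i}\dot y_{k-1}.$$
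In both cases $g_k\in U\dot\sigma_kU$, where $U=U_{\Phi_+}$. The word is reduced, so
$$\dot y_t^{-1}u_1\dot y_n=g_{t+1}\cdots g_n\in U\dot\sigma_{t+1}\cdots\dot\sigma_nU=U\,\dot y_t^{-1}\dot s_1\dot y_n\,U .$$
We have $\dot y_n\in H$ and $\dot y_tU\dot y_t^{-1}=U_{\Psi,B,O,-A}$. Also $s_1(-A)\subset\Phi_+$ and $s_1O=O$. Therefore
$$U_{-A}u_1\subset U_{\Psi,B,O,-A}\,\dot s_1U=U_{\Psi,B,O}\,\dot s_1N .$$
The mirror statement, inverted, is $u_2U_{-B}\subset N\dot s_2U_{-O,A,\Psi}$.

It remains to show that $\dot s_1N\dot s_2\subset U_{\Psi,B}\,\dot s\,U_{A,\Psi}$. The set $J_j=\Phi_+\setminus(\Phi_{s_j}\cup O)$ is $s_j$-stable. The inclusion follows from
$$N=U_{\Phi_{s_2}}U_{J_2},\qquad \Phi_{s_2}\subset J_1\subset\Psi\cup B,\qquad J_2\subset A\cup\Psi .$$

(ii) For $\beta\in\Psi$ put
$$\tau_\beta=\prod_{i\le r_1,\ \gamma_i>\beta}s_{\gamma_i}\ \prod_{i>r_1,\ \gamma_i<\beta}s_{\gamma_i}.$$
We claim that $\tau_\beta\beta>0$. If $\beta$ is marked or lies outside $\Phi_{s_1}\cup\Phi_{s_2}$, then $\tau_\beta\beta=\beta$. By symmetry it remains to treat an unmarked $\beta=\beta_k$ with $t<k\le n$.

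There are $t$ unmarked letters after position $t$, and $y_n=1$. Read backwards, these letters therefore form a reduced word for $y_t$, and its roots form the set $A$. Hence $y_{k-1}\alpha_k=-y_k\alpha_k\in-A$. Thus $\tau_\beta\beta=s_1\theta_{k-1}\beta_k\in-s_1A\subset\Phi_{s_1}$, which proves the claim.

Suppose that $\alpha=-s_{\gamma_a}\cdots s_{\gamma_b}\beta$. If $\beta$ is among the first $r_1$ marked roots, or $\alpha$ is among the last $r_2$, orthogonality gives $\alpha=-\beta$. In every other case $\tau_\beta=\tau_\alpha s_{\gamma_a}\cdots s_{\gamma_b}$, so $\tau_\alpha\alpha=-\tau_\beta\beta$. Both conclusions contradict positivity. ∎

## 4. The character: proof of (a)

First,
$$c(\gamma_i,\gamma_j)=0\quad\text{for }i<j. \tag{3}$$
To see this, choose $x\in V'$ with $x\perp\gamma_j$ for $j>i$, with $s_{\gamma_i}x=x-\gamma_i$, and with $x-\gamma_i\perp\gamma_j$ for $j<i$. This is possible because the $\gamma_j$ form a basis. Then $sx=x-\gamma_i$, so $(1+C)\gamma_i=2(1-s)^{-1}\gamma_i=2x$. This gives (3).

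By (3), substituting the values of $\chi$ makes the left side of (2) vanish. So it suffices to show that no $p=p_{\alpha\beta}$ with $\alpha,\beta\in\Psi$ contains a monomial in marked generators only. At most one such monomial has weight $\alpha+\beta$. We may therefore take all $k_i=1$ and prove that $\chi(p)=0$.

Induct on the distance from $\alpha$ to $\beta$. Then $\chi$ is already a character of the algebras of the segments $[\alpha,\beta)$ and $(\alpha,\beta]$. For $x$ of weight $\nu$ in the algebra of the open segment $(\alpha,\beta)$, put
$$\partial x=e_\alpha x-q^{c(\alpha,\nu)}xe_\alpha,\qquad \partial'x=e_\beta x-q^{-c(\nu,\beta)}xe_\beta .$$
These twisted derivations preserve that algebra, by (2). We have
$$\chi(\partial x)=\chi(e_\alpha)\chi(x)\bigl(1-q^{c(\alpha,\nu)}\bigr)=0 .$$
Indeed, if the first two factors are nonzero, then $\alpha$ is marked and $\nu$ is a sum of later marked roots, so (3) applies. Likewise $\chi\circ\partial'=0$.

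Expanding gives the Jacobi identity
$$\partial\partial'x-q^{c(\alpha,\beta)}\partial'\partial x=px-q^{c(\alpha,\nu)-c(\nu,\beta)}xp .$$

Suppose that $\chi(p)\ne0$. Then $\alpha+\beta=\sum_{i=a}^bn_i\gamma_i$, where $\gamma_a,\dots,\gamma_b$ are the marked roots between $\alpha$ and $\beta$. Applying $\chi$ to the identity with $x=e_{\gamma_i}$ gives $c(\alpha,\gamma_i)=c(\gamma_i,\beta)$ for $a\le i\le b$.

Add $c(\gamma_i,\alpha)$ to both sides. Using (3) and $c(x,y)+c(y,x)=2(x,y)$, we get
$$2(\alpha,\gamma_i)=n_i(\gamma_i,\gamma_i)+2\sum_{j<i}n_j(\gamma_j,\gamma_i).$$
This says that $s_{\gamma_i}$ sends $\alpha-\sum_{j<i}n_j\gamma_j$ to $\alpha-\sum_{j\le i}n_j\gamma_j$. Hence $s_{\gamma_b}\cdots s_{\gamma_a}\alpha=-\beta$, contrary to Lemma 2(ii). ∎

The absence of purely marked monomials does not depend on the scaling of the generators. So this also proves the version over $\mathbb C[[h]]$ in [S1, Theorem 6.1].

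## 5. Two facts about the slice

Since $\dot s$ normalizes $L$, the Bruhat decomposition gives an isomorphism
$$N\times L\times N_s\to P\dot sP,\qquad (n,l,n')\mapsto n\dot sln' .$$
The factor $l$ is unchanged by multiplication by $N$ on either side. The variety $\Omega$ is the locus $l\in Z$.

**Lemma 3** ([S0]; the proof follows [NTY]). *Conjugation $N\times\Sigma\to\Omega$ is an isomorphism.*

*Proof.* For a root $\alpha$ of $N$, of level $i$, let $\mathsf t(\alpha)$ be the least $k\ge1$ with $s^k\alpha<0$. It depends only on the direction of the projection of $\alpha$ to $V_i$. It is monotone as that direction sweeps the half-plane $\eta_i>0$.

Hence $\mathsf t(\alpha+\beta)\le\max(\mathsf t(\alpha),\mathsf t(\beta))$, and adding a root of $L$ does not change $\mathsf t$. So the roots with $\mathsf t\le k$ define a group $N_k$ normalized by $L$. We have $N_0=1$, $N_1=N_s$, and $N_k=N$ for large $k$. Moreover
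$$N\cap\dot sN_k\dot s^{-1}\subset N_{k-1}.$$

Every element of $\Omega$ is $N$-conjugate into $\dot sZN$. For $k\ge2$, the factorization $N_k=(N_k\cap\dot s^{-1}N\dot s)N_s$ gives $\dot sZN_k\subset N_{k-1}\dot sZN_s$. So every element of $\dot sZN_k$ is conjugate into $\dot sZN_{k-1}$. This proves surjectivity.

Suppose that $y\dot szn=\dot sz'n'y$, with $z,z'\in Z$, $n,n'\in N_s$, and $y\in N_k$ for some $k\ge1$. Then $z=z'$, so $\dot s^{-1}y\dot s\in N_k$, and hence $y\in N_{k-1}$. By descent $y=1$, which proves injectivity.

A bijective morphism of smooth irreducible complex varieties is an isomorphism. ∎

Let $\pi:\Omega\to\Sigma$ be the resulting projection. The next proposition is the main new step. Its function $\varphi$ is modelled on the affineness criterion of Deligne and Lusztig [DL, §9]. See [Lu, D2] for related affineness results.

**Proposition 4.** *$\Omega$ is closed in $G$. For the conjugation action, restriction $\mathbb C[G]^N\to\mathbb C[\Omega]^N=\mathbb C[\Sigma]$ is surjective.*

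*Proof.* **Step 1: a bounded function.** The operator $2-s-s^{-1}$ is a positive scalar on each $V_i$ with $i\ge1$. Take $\eta=\sum_{i\ge1}\rho^i\eta_i$ with $\rho\gg0$. Then both $\eta$ and
$$\kappa=(2-s-s^{-1})\eta$$
are positive on the roots of $N$. After perturbing and scaling $\eta$ within the rational subspace $V'$, we may assume that it is a weight.

Put $\lambda=\eta-s^{-1}\eta$. It is a character of $P$ that is trivial on $Z$. It satisfies $\lambda-s\lambda=\kappa$, and $(\lambda,\beta)=(\eta,\beta)-(\eta,s\beta)>0$ for $\beta\in\Phi_s$. Define $\varphi(n\dot sln')=\lambda(l)$ on $P\dot sP$. Then
$$\varphi(lxl^{-1})=\kappa(l)^{-1}\qquad(l\in L,\ x\in\Omega). \tag{4}$$

Fix a reduced word for $s$. Each $x\in P\dot sP$ can be written as $a_1\cdots a_{\ell(s)}\,p$ with $p\in P$. Here $a_j$ lies in the subgroup $SU_2$ of the $j$-th letter and has lower left entry $c_j$, with $0<|c_j|\le1$. Multiplying the Bruhat decompositions of the $a_j$ gives
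$$|\varphi(x)|=\mathrm{const}\cdot|\lambda(p)|\prod_j|c_j|^{(\lambda,\beta_j^\vee)},$$
where the $\beta_j$ run through $\Phi_s$. All exponents are positive.

If $x$ stays in a compact subset of $G$, then so does $p$, and *$\varphi(x)$ is bounded*. If also $\varphi(x)=1$, the $c_j$ stay away from zero, so $x$ stays in a compact subset of $P\dot sP$. Since $\Omega$ is closed in $P\dot sP$, it is closed in $G$.

**Step 2: a closed $G$-variety.** For each fundamental module $E_\omega$ choose a basis of $E_\omega^N$. Regard the tuple $y$ of all these vectors as one vector in a direct sum $E$ of fundamental modules. The group $L$ acts faithfully on $\bigoplus E_\omega^N$, because $H$ does. The stabilizer of $y$ in $G$ fixes all highest weight vectors, so it lies in $P$, and therefore equals $N$.

We claim that
$$\mathcal Y=G\cdot(\Omega\times\{y\})\cong G\times^N\Omega$$
is closed in $G\times E$. It is constructible, and $G$ is the product of a compact group and $P$. So it suffices to show that $L\cdot(\Omega\times\{y\})$ is closed in the classical topology.

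Suppose that $(l_kx_kl_k^{-1},\,l_ky)$ converges, with $l_k\in L$ and $x_k\in\Omega$. By (4) and Step 1, $\kappa(l_k)^{-1}$ is bounded.

The characters of $L$ are generated by the fundamental weights $\omega\perp O$. Each such $\omega(l_k)$ is bounded, because $l_ky$ is. Since $\kappa$ is a combination of all these $\omega$ with positive coefficients, each $\omega(l_k)^{-1}$ is bounded too.

Thus the $l_k$ act on $\bigoplus E_\omega^N$ by bounded matrices whose determinants stay away from zero. As $L$ is a closed subgroup of the general linear group of this space, a subsequence converges in $L$. Along it, $x_k$ converges in $\Omega$. This proves the claim.

**Step 3: extension.** A function $f\in\mathbb C[\Omega]^N$ defines a $G$-invariant regular function on $\mathcal Y$. Since $\mathcal Y$ is closed and $G$ is reductive, it extends to an invariant $\tilde f$ on $G\times E$. Then $\tilde f(\,\cdot\,,y)\in\mathbb C[G]^N$ extends $f$. ∎

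## 6. The orbit space: proof of (b)

**The action.** Because $\Psi$ comes last, $X$ is the right coset $G_1\cdot(1,u)$ of the subgroup $G_1=\{n_-\in U_{B,O,-A}\}$ of $G^*$. Hence the right-invariant forms of (F3) with $\xi\in\operatorname{Lie}M$ span the conormal bundle of $X$. So do the forms $de_\beta$, $\beta\in\Psi$.

Along $X$, the dressing fields of $M$ therefore span the same spaces as the Hamiltonian fields of these $e_\beta$. The latter are tangent to $X$, since $\chi$ kills $[e_\alpha,e_\beta]/(v-1)\in\mathcal M$ for $\alpha,\beta\in\Psi$. So $M$ acts locally on $X$, and
$$\mathbb C[X]^{\mathcal M}=\mathbb C[X]^M. \tag{5}$$

**Coordinates.** On $X$ write $n_-=b\,z_+\bar a\,u$ and $n_+^{-1}=\bar b\,z_-a$, where
$$b\in U_B,\quad \bar a\in U_{-A},\quad \bar b\in U_{-B},\quad a\in U_{A,\Psi},\quad z_\pm\in Z_\pm .$$
Together with $h=(h_+,h_-)\in H^*$, these are global coordinates on $X$, and
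$$g=h_-\,b\,z_+\,(\bar a\,u\,\bar b)\,z_-\,a\,h_+^{-1}.$$
Lemma 2(i) gives
$$g(X)\subset U_{\Psi,B}\,\dot sZ\,U_{A,\Psi}\subset\Omega. \tag{6}$$
Since $M\subset N$, the action is free by Lemma 3.

Lemma 2(i) also gives $\bar au\bar b=n_1\dot s\zeta_+\zeta_-n_2$, where $n_1\in N$, $n_2\in N_s$ and $\zeta_\pm\in Z_\pm$ depend regularly on $(\bar a,\bar b)$. Since $L$ normalizes $N$, we can rewrite $g$ as
$$g=b'\,n_3\cdot\dot s\,z'_+\delta(h)z'_-\cdot n_4\,a',\qquad a'=h_+ah_+^{-1},\quad b'=h_-bh_-^{-1}.$$
Here $n_3,n_4\in N$ do not depend on $a$ or $b$. For fixed $(h,\bar a,\bar b)$, the map $z_\pm\mapsto z'_\pm$ is a composite of a translation and automorphisms of $Z_\pm$.

So $g$ is $N$-conjugate to $\dot s\,z'_+\delta(h)z'_-\,n$, where $n=n_4a'b'n_3$. Since $N=U_{A,\Psi}U_B$, the substitution $(z_\pm,a,b)\mapsto(z'_\pm,n)$ is an invertible change of coordinates.

Put $N^s=N\cap\dot sN\dot s^{-1}$. The isomorphism of Lemma 3 restricts to $N^s\times\Sigma\cong\dot sZN$, and it preserves the $Z$-factor. We obtain
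$$X\cong U_{-A}\times U_{-B}\times N^s\times\bigl(Z_+\times H^*\times Z_-\times N_s\bigr).$$
In these coordinates $\pi\circ g=\dot s\,z'_+\delta(h)z'_-\,n_s$.

**The orbits.** Thus $\pi\circ g$ has image $\Sigma^\circ$ and factors through a trivial bundle $X\to\widetilde\Sigma$. The fibres of this bundle are connected. By (1), their dimension is
$$|A|+|B|+(\dim N-\ell(s))+r=\dim N-|A|-|B|=\dim M .$$
The map $\pi\circ g$ is $M$-invariant and $\widetilde\Sigma\to\Sigma$ is étale, so each orbit of the local action lies in a fibre. By freeness it is open in that fibre. By connectedness the orbits are exactly the fibres. Hence the orbit space is $\widetilde\Sigma$, and
$$\mathbb C[X]^M=\mathbb C[\widetilde\Sigma]. \tag{7}$$

Finally, suppose that $x$ and $nxn^{-1}$ both lie in $g(X)$, with $n\in N$. By (1), $N^s\subset U_{\Psi,B}$ and $N\cap\dot s^{-1}N\dot s\subset U_{A,\Psi}$. Comparing left factors in (6) gives $n\in U_{\Psi,B}$, and comparing right factors gives $n\in U_{A,\Psi}$. So $n\in M$. Therefore $\pi$ identifies the set of $M$-conjugacy classes meeting $g(X)$ with $\Sigma^\circ$. ∎

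## 7. Quantization: proof of (c)

**Lemma 5.** *For $f\in\mathbb C[G]^N$, the function $f\circ g$ lifts to an element of $\mathcal U$ that commutes with $\mathcal M$.*

*Proof.* We first recall why $\mathcal M$ is a right coideal. Write $R=\mathcal E\sum_a e^a\otimes F^{[a]}$, where $F^{[a]}$ is a nonzero multiple of the increasing monomial in the $K_{C\beta/2}F_\beta$. The $F^{[a]}$ are a basis of an algebra. Those that involve a root before $\Psi$ span a right ideal of it, because such roots form an initial segment. Comparing coefficients in $(\Delta\otimes1)R=R_{13}R_{23}$ gives $\Delta(\mathcal M)\subset\mathcal M\otimes\mathbf U$.

Put $\operatorname{ad}(x)y=\sum x_{(1)}yS(x_{(2)})$. Then $xy=\sum\operatorname{ad}(x_{(1)})(y)\,x_{(2)}$. So an element killed by all $\operatorname{ad}(e_\beta)$, $\beta\in\Psi$, commutes with $\mathcal M$.

Let $Y$ be a simple finite-dimensional weight module, with lattice $Y_\Bbbk$ and specialization $Y_1$. For $\phi\in\operatorname{End}Y$ put
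$$\Theta(\phi)=(1\otimes\operatorname{tr})\bigl(RR_{21}(1\otimes\phi)\bigr).$$
If $\phi\in\operatorname{End}Y_\Bbbk$, then by (F2) $\Theta(\phi)$ lies in $\mathcal U$ and specializes to $\operatorname{tr}(g\phi)$. Since $RR_{21}$ commutes with $\Delta^{op}(\mathbf U)$, we have the usual equivariance
$$\operatorname{ad}(x)\Theta(\phi)=\Theta(x\cdot\phi),\qquad x\cdot\phi=\sum x_{(2)}\,\phi\,S(x_{(1)}).$$

Under this action $\operatorname{End}Y$ is completely reducible, with the same multiplicities as the $G$-module $\operatorname{End}Y_1$. Let $\eta$ be as in Proposition 4. In each simple summand take the weight spaces on which $\eta$ is maximal, and let $D$ be their total sum. Then $\dim D=\dim(\operatorname{End}Y_1)^N$. Moreover $D$ is killed by every element of $\mathbf U$ whose weight is a root of $N$.

The lattice $D\cap\operatorname{End}Y_\Bbbk$ is saturated. Its specialization therefore has dimension $\dim D$, and it consists of $N$-invariants. So it is all of $(\operatorname{End}Y_1)^N$.

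Thus for each $N$-invariant $\phi_1\in\operatorname{End}Y_1$, the function $\operatorname{tr}(g\phi_1)$ has a lift $\Theta(\phi)$ killed by the $\operatorname{ad}(e_\beta)$, $\beta\in\Psi$. By the Peter–Weyl theorem, the functions $\operatorname{tr}(\,\cdot\,\phi_1)$ span $\mathbb C[G]^N$. ∎

*Proof of (c).* Let $Q=\mathcal U\otimes_{\mathcal M}\Bbbk_\chi$, with generator $1_\chi$. Since $\Psi$ comes last, the monomial basis shows that $Q$ is free over $\Bbbk$ and that $Q/(v-1)Q=\mathbb C[X]$.

The algebra $W_q$ is the submodule $\{y\in Q: xy=\chi(x)y\text{ for all }x\in\mathcal M\}$. This submodule is saturated, and $\Bbbk$ is a principal ideal domain. So $W_q$ is free, and $W_q/(v-1)W_q$ embeds in $\mathbb C[X]$.

If $y1_\chi\in W_q$ and $x\in\mathcal M$, then $[x,y]/(v-1)$ kills $1_\chi$. So $\{x,y\}$ vanishes on $X$. By (5) and (7),
$$W_q/(v-1)W_q\subset\mathbb C[X]^{\mathcal M}=\mathbb C[\widetilde\Sigma].$$
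Products and brackets on both sides are computed on representatives, so this is an inclusion of Poisson algebras. It remains to lift generators.

The big cell $Z_+H_0Z_-$ is the nonvanishing locus of a matrix coefficient of $Z$ whose value at $z_+hz_-$ is a character of $h$. Hence $\mathbb C[\widetilde\Sigma]$ is generated by $\mathbb C[\Sigma]$ and the characters of $\widetilde H_0$.

Elements of $\mathbb C[\Sigma]$ lift to $W_q$ by Proposition 4 and Lemma 5.

The characters of $\widetilde H_0$ are the $K_\nu$ with $\nu\in\Lambda\cap V_0$. For $\beta\in\Psi$,
$$(e_\beta-\chi(e_\beta))K_\nu1_\chi=(q^{-(\nu,\beta)}-1)\,\chi(e_\beta)\,K_\nu1_\chi=0,$$
because $\nu$ is orthogonal to every marked root. So $K_\nu1_\chi\in W_q$. This completes the proof of the theorem. ∎

## References

[C] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972).

[CP] V. Chari, A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press, 1994.

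[DP] C. De Concini, C. Procesi, *Quantum groups*, in Lecture Notes in Math. 1565, Springer, 1993.

[DL] P. Deligne, G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[D1] C. Duan, *Good position braid representatives and transversal slices of unipotent orbits*, arXiv:2310.12750.

[D2] C. Duan, *On certain varieties attached to braid representatives of a Weyl group element*, arXiv:2312.04798.

[FRT] L. Faddeev, N. Reshetikhin, L. Takhtajan, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. 1 (1990).

[HL] X. He, G. Lusztig, *A generalization of Steinberg's cross-section*, J. Amer. Math. Soc. 25 (2012).

[KR] A. N. Kirillov, N. Reshetikhin, *q-Weyl group and a multiplicative formula for universal R-matrices*, Comm. Math. Phys. 134 (1990).

[LS] S. Levendorskii, Y. Soibelman, *Algebras of functions on compact quantum groups, Schubert cells and quantum tori*, Comm. Math. Phys. 139 (1991).

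[LW] J.-H. Lu, A. Weinstein, *Poisson Lie groups, dressing transformations, and Bruhat decompositions*, J. Differential Geom. 31 (1990).

[Lu] G. Lusztig, *On certain varieties attached to a Weyl group element*, arXiv:1012.2074.

[Ma] W. Malten, *From braids to transverse slices in reductive groups*, arXiv:2111.01313.

[MR] R. Marsh, K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004).

[NTY] S. Nie, P. Tan, Q. Yu, *Convex elements and Steinberg's cross-sections*, arXiv:2410.18865.

[RS] R. W. Richardson, T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).

[STS] M. Semenov-Tian-Shansky, *Dressing transformations and Poisson group actions*, Publ. RIMS 21 (1985).

[S0] A. Sevostyanov, *Algebraic group analogues of the Slodowy slices and deformations of Poisson W-algebras*, IMRN (2011); see arXiv:0809.0205.

[S1] A. Sevostyanov, *Conjugacy classes in Weyl groups and q-W algebras*, Adv. Math. 228 (2011); arXiv:1011.2431.

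[S2] A. Sevostyanov, *Localization of quantum biequivariant D-modules and q-W algebras*, arXiv:1210.8065.

[S3] A. Sevostyanov, *The structure of q-W algebras*, arXiv:1709.06347.

[S4] A. Sevostyanov, *Q-W-algebras, Zhelobenko operators and a proof of De Concini–Kac–Procesi conjecture*, arXiv:2102.03208.
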